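\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Extremals of Sobolev inequalities on symmetric spaces]{Symmetry and uniqueness of extremals for the logarithmic Poincar\'e-Sobolev inequality on Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/K$ be a Riemannian symmetric space of noncompact type and of arbitrary rank. We classify the extremals of the sharp logarithmic Sobolev inequality on $X$. For each value of the parameter there is exactly one, up to isometries and sign, and it is $K$-invariant, log-concave and nondegenerate. This gives the optimal entropy form of the Poincar\'e-Sobolev inequality, with all cases of equality. We then deduce symmetry and uniqueness for Poincar\'e-Sobolev extremals in a range of parameters with $p$ near $2$. No rearrangement or reflection is used.
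\end{abstract}

\maketitle

\section{Introduction}

Most of what is known about extremals of Sobolev inequalities rests on two steps. Rearrangement or moving planes show that an extremal is radial, and an ordinary differential equation is then used to identify it. This article concerns spaces on which neither step is available.

The model case is the logarithmic Sobolev inequality on $\R^n$ \cite{Gr}: for $c>0$ and $\|u\|_2=1$,
\[
\int_{\R^n}|\nabla u|^2\,dx-c\int_{\R^n}u^2\log|u|\,dx\ \geq\ \frac{nc}{2}\Big(1+\frac12\log\frac{2\pi}{c}\Big).
\]
Carlen \cite{Ca} proved that its only extremals are the normalized translates of $\pm e^{-c|x|^2/4}$. Their nondegeneracy is proved in \cite{DMS}. On the real hyperbolic space $\mathbb H^n$ the corresponding picture for power nonlinearities is the following \cite{MS}.

\begin{thm}[Mancini; Sandeep]\label{thm-MS}
Let $n\geq3$, $2<p<\frac{2n}{n-2}$ and $\lambda\leq (n-1)^2/4$. The best constant in
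\begin{equation}\label{PS}
\int\big(|\nabla u|^2-\lambda u^2\big)\,dx\ \geq\ S_{p,\lambda}\,\|u\|_p^2
\end{equation}
on $\mathbb H^n$ is positive and attained. The extremal is radial about a point, and it is unique up to isometries and scalar multiples.
\end{thm}

For symmetry of extremals and solutions of higher and fractional order on $\mathbb H^n$, see \cite{LLW, LT}.

Now let $X=G/K$ be a Riemannian symmetric space of noncompact type, of dimension $n$ and rank $l$. The bottom of the spectrum of $-\Delta$ is $|\rho|^2$; the notation is recalled in Section 2. Bhowmik and Pusti \cite[Theorem 1.11]{BP} proved Poincar\'e-Sobolev inequalities of fractional order on $X$. The first order case reads as follows.

\begin{thm}[Bhowmik; Pusti]\label{thm-BP}
Let $n\geq3$ and $2<p\leq\frac{2n}{n-2}$. Then \eqref{PS} holds on $X$ with $\lambda=|\rho|^2$ and some $S_{p,\lambda}>0$.
\end{thm}

They leave the optimal constant aside. The question behind it is whether extremals of such inequalities on $X$ inherit the symmetry of the space, and whether they are unique.

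In rank one, radial rearrangement is available through Kalaj's recent solution of the isoperimetric problem \cite{K}. The recent work on the Cartan-Hadamard conjecture \cite{ADNR, CGW, OAI} applies in every rank, but it compares $X$ with a space of constant curvature and does not describe extremals on $X$. An irreducible space of higher rank has no reflections in hypersurfaces, and the symmetrization of John \cite{J} does not produce $K$-invariant sets. Moreover, a $K$-invariant function depends on $l$ variables, so uniqueness is a problem about a partial differential equation even within that class. We know of no earlier symmetry or uniqueness theorem for Sobolev extremals that covers all $X$.

Our first aim is to settle both questions completely for the logarithmic inequality. Functions are real valued. For $u\in H^1(X)$ and $c>0$ put
\[
\cE(u)=\int_X|\nabla u|^2\,dx,\qquad \cS(u)=\int_Xu^2\log|u|\,dx\in[-\infty,\infty),\qquad \cF_c=\cE-c\,\cS .
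\]
The Euler-Lagrange equation of $\cF_c$ on the unit sphere of $L^2(X)$ is, after multiplying $u$ by a constant,
\begin{equation}\label{EL}
-\Delta u=c\,u\log u .
\end{equation}
A positive solution $u\in H^1(X)$ has \emph{Morse index one} if
\begin{equation}\label{gap}
\int_X|\nabla\varphi|^2u^2\,dx\geq c\int_X\varphi^2u^2\,dx
\end{equation}
for all bounded Lipschitz functions $\varphi$ with $\int_X\varphi u^2\,dx=0$. Our main result is the following.

\begin{thm}\label{thm-main}
Let $X$ be any Riemannian symmetric space of noncompact type and let $c>0$. Equation \eqref{EL} has a positive $K$-invariant solution $U_c\in H^1(X)$ with the following properties.
\begin{enumerate}
\item The function $-\log U_c$ is convex along every geodesic of $X$.
\item Every positive solution of \eqref{EL} in $H^1(X)$ of Morse index one equals $U_c\circ g$ for some $g\in G$.
\item For all $u\in H^1(X)$ with $\|u\|_2=1$,
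\begin{equation}\label{LSI}
\int_X|\nabla u|^2\,dx-c\int_Xu^2\log|u|\,dx\ \geq\ c\log\|U_c\|_2 .
\end{equation}
Equality holds if and only if $u=\pm u_c\circ g$ with $g\in G$, where $u_c=U_c/\|U_c\|_2$.
\item The kernel in $L^2(X)$ of the linearized operator $-\Delta-c\log U_c-c$ is the $n$-dimensional space $\{ZU_c: Z\in\fp\}$.
\end{enumerate}
\end{thm}

By Jensen's inequality, Theorem \ref{thm-BP} gives
\[
\cE(u)-|\rho|^2\geq S_{p,|\rho|^2}\exp\Big(\frac{2(p-2)}{p}\,\cS(u)\Big),\qquad \|u\|_2=1 .
\]
Theorem \ref{thm-main} provides the best possible lower bound of this kind.

\begin{cor}\label{cor-profile}
The map $c\mapsto\cS(u_c)$ is an increasing homeomorphism of $(0,\infty)$ onto $\R$. Define $\Psi:\R\to(0,\infty)$ by $\Psi(\cS(u_c))=\cE(u_c)-|\rho|^2$. If $u\in H^1(X)$, $\|u\|_2=1$ and $\cS(u)>-\infty$, then
\[
\big\|(-\Delta-|\rho|^2)^{1/2}u\big\|_2^2\ \geq\ \Psi\Big(\int_Xu^2\log|u|\,dx\Big).
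\]
Equality holds if and only if $u=\pm u_c\circ g$ for some $c>0$ and $g\in G$.
\end{cor}

\begin{rem}
The corollary is a substitute for the P\'olya-Szeg\H{o} principle in higher rank. Every $u$ of finite entropy can be replaced by a $K$-invariant log-concave function with the same $L^2$ norm and the same entropy, without increasing the energy. The energy decreases strictly unless $\pm u$ is already a translate of that function.
\end{rem}

Our second aim is to carry the classification over to exponents $p>2$.

\begin{thm}\label{thm-PS}
Let $0<c_1<c_2<\infty$. There exists $p_0>2$ such that, if $2<p\leq p_0$ and $c_1\leq-(p-2)\lambda\leq c_2$, then the extremals of \eqref{PS} on $X$ are exactly the nonzero multiples of the translates of a single positive $K$-invariant function.
\end{thm}

\begin{rem}
Theorem \ref{thm-main} has no restriction on $X$ or $c$, whereas Theorem \ref{thm-PS} is perturbative. We do not prove the analogue of Theorem \ref{thm-MS} in its whole range. In particular the case $\lambda=|\rho|^2$ with $p>2$ fixed, and the fractional orders of \cite{BP}, remain open.
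\end{rem}

The proof of Theorem \ref{thm-main} has two parts. We first construct one $K$-invariant solution $U=e^{-V}$ with $V$ convex. We then compare it with an arbitrary solution $u$. If $Z_1,\dots,Z_n$ are the Killing fields given by an orthonormal basis of $\fp$, we show that
\begin{equation}\label{key}
\sum_{i=1}^n\int_X\big(|\nabla Z_iV|^2-c\,(Z_iV)^2\big)u^2\,dx
=-2\int_X\Hess V\Big(\nabla\log\frac uU,\nabla\log\frac uU\Big)u^2\,dx .
\end{equation}
After a translation of $u$, the functions $Z_iV$ are admissible in \eqref{gap}. The left side is then nonnegative, and convexity forces $u=U$. Symmetry and uniqueness are thus obtained together, and no formula for $U$ is needed.

Testing a second variation after normalizing a centre of mass goes back to Hersch \cite{Her}. Frank and Lieb \cite{FL} used it to find sharp constants without rearrangement, and it also appears in \cite{ADNR, K}. In those works the candidate extremal is explicit. The identity \eqref{key} removes that requirement. Lemma \ref{lem-BL} below is a version for $X$ of a theorem of Brascamp and Lieb \cite{BL}, and we prove it by the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}. Log-concave solutions of \eqref{EL} on convex Euclidean domains were constructed by Gallo, Mosconi and Squassina \cite{GMS}. The material of Section 3 is standard in spirit; compare \cite{Li, Ro, Zh}.

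\section{Preliminaries}

In this section we collect the facts about $X$ and the elliptic estimates that will be needed. For the structure theory we refer to \cite{H}.

\subsection{Notations}
Let $G$ be a connected noncompact semisimple Lie group with finite centre, with Cartan decomposition $\fg=\fk\oplus\fp$ and corresponding maximal compact subgroup $K$. The space $X=G/K$ carries the metric induced by the Killing form $B$. We write $o=eK$ and $|x|=d(o,x)$, and ${\bf B}(x,R)$ denotes a geodesic ball.

Let $\fa\subset\fp$ be maximal abelian, with positive roots $\Sigma^+$, multiplicities $m_\alpha$, positive chamber $\fa_+$ and Weyl group $W$. Put $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. The spectrum of $-\Delta$ on $L^2(X)$ is $[|\rho|^2,\infty)$, and by the Plancherel theorem it contains no eigenvalue.

We identify a $K$-invariant function $f$ on $X$ with the $W$-invariant function $H\mapsto f(\exp H\cdot o)$ on $\fa$. Its integral over $X$ is a constant multiple of $\int_{\fa_+}fJ\,dH$, where $J=\prod_{\alpha\in\Sigma^+}(\sinh\alpha)^{m_\alpha}$.

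If such an $f$ is $C^2$, its gradient at $\exp H\cdot o$ is its Euclidean gradient on $\fa$. Its Hessian is the direct sum of the Euclidean Hessian $\Hess_\fa f(H)$ and the scalars
\[
\theta_\alpha^f(H)=\alpha(\nabla f(H))\coth\alpha(H),\qquad\alpha\in\Sigma^+,
\]
each with multiplicity $m_\alpha$. On the wall $\alpha=0$ we have $\alpha(\nabla f)=0$, and $\theta^f_\alpha$ is defined there by continuity. It then equals the second derivative of $f$ normal to the wall. In particular
\begin{equation}\label{radial}
\Delta f=\Delta_\fa f+\sum_{\alpha\in\Sigma^+}m_\alpha\theta^f_\alpha .
\end{equation}

Suppose that $f(H')\geq f(H)+\langle\xi,H'-H\rangle$ for all $H'\in\fa$. Taking for $H'$ the reflection of $H$ in a wall, we get
\begin{equation}\label{sign}
\alpha(\xi)\,\alpha(H)\geq0,\qquad\alpha\in\Sigma^+ .
\end{equation}
Hence a $K$-invariant $C^2$ function is convex on $X$ if and only if it is convex on $\fa$. Such a function attains its minimum at $o$, since every $W$-orbit has barycentre $0$.

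\subsection{Killing fields}
We use the same letter for $Z\in\fg$ and for the Killing field $Zf(x)=\frac{d}{dt}f(\exp(tZ)x)|_{t=0}$. It commutes with $\Delta$, it is divergence free, and $|Z|+|\nabla Z|\leq Ce^{C|x|}$. Fix an orthonormal basis $Z_1,\dots,Z_n$ of $\fp$.

\begin{lem}\label{lem-cas}
If $f\in C^2(X)$ is $K$-invariant and $\xi$ is a tangent vector at any point of $X$, then
\[
\sum_{i=1}^n\langle Z_i,\xi\rangle\,\langle\nabla(Z_if),\xi\rangle=\Hess f(\xi,\xi).
\]
\end{lem}

\begin{proof}
Let $(Y_a)$ be a basis of $\fk$ orthonormal for $-B$. For an arbitrary $f\in C^2(X)$ consider
\[
\sum_i\langle Z_i,\xi\rangle\langle\nabla(Z_if),\xi\rangle-\sum_a\langle Y_a,\xi\rangle\langle\nabla(Y_af),\xi\rangle .
\]
At $o$ the fields $Y_a$ vanish, while the $Z_i$ are orthonormal and satisfy $\nabla Z_i=0$. So at $o$ the expression equals $\Hess f(\xi,\xi)$. The tensor $\sum Z_i\otimes Z_i-\sum Y_a\otimes Y_a$ is $\mathrm{Ad}(G)$-invariant, so this equality holds at every point. If $f$ is $K$-invariant, then $Y_af\equiv0$.
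\end{proof}

\subsection{Elliptic estimates}
Let $\Lambda\geq0$. We apply the local maximum principle and Harnack's inequality \cite[Theorems 8.17, 8.20]{GT} on balls of radius comparable to $(1+\Lambda)^{-1/2}$, using a chain of such balls in the second case. This gives the following estimates, with $C$ depending only on $X$.
\begin{itemize}
\item[(E1)] If $f\geq0$ and $-\Delta f\leq\Lambda f$ on ${\bf B}(x,1)$, then
\[
f(x)\leq C(1+\Lambda)^{n/4}\|f\|_{L^2({\bf B}(x,1))}.
\]
\item[(E2)] If $f>0$ and $|\Delta f|\leq\Lambda f$ on ${\bf B}(x,2)$, then
\[
|\log f(x)-\log f(x')|\leq C(1+\Lambda)^{1/2}\qquad\text{for } d(x,x')\leq1 .
\]
\end{itemize}
We call a function or tensor field \emph{rapidly decreasing} if it is $O(e^{-N|x|})$ for every $N$.

\begin{lem}\label{lem-decay}
\begin{enumerate}
\item Let $q$ be continuous with $q(x)\to+\infty$ as $|x|\to\infty$. If $f\in L^2(X)$ and $\Delta f=qf$, then $f$ is rapidly decreasing.
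\item Let $u\in H^1(X)$ be a nonnegative weak solution of \eqref{EL}, $u\not\equiv0$. Then $u$ is positive and real analytic, and $u,\nabla u,\nabla^2u$ are rapidly decreasing.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\Delta|f|\geq q|f|$, so $f\to0$ at infinity by (E1). Since $\Delta|x|\geq0$, we have $\Delta e^{-N|x|}\leq N^2e^{-N|x|}$. The maximum principle, applied outside a ball beyond which $q\geq N^2$, gives $|f|\leq C_Ne^{-N|x|}$.

(2) For every $\delta>0$ we have $|u\log u|\leq C_\delta(1+u^{1+\delta})$. The usual subcritical bootstrap on unit balls therefore shows that $u$ is bounded and $C^1$. By (E1), $u\to0$ at infinity.

For $0<\varepsilon<1$ we have $|\Delta(u+\varepsilon)|\leq C(1+|\log\varepsilon|)(u+\varepsilon)$. If $u(x)=0$, then (E2) gives
\[
\log(u+\varepsilon)\leq\log\varepsilon+C(1+|\log\varepsilon|)^{1/2}\quad\text{on }{\bf B}(x,1).
\]
Letting $\varepsilon\to0$, we see that the zero set of $u$ is open. Hence it is empty, and $u$ is analytic by elliptic regularity.

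Part (1) with $q=-c\log u$ shows that $u$ is rapidly decreasing, and so is $u\log u$. Interior estimates give the same for $\nabla u$. Since $t\log t$ is H\"older continuous on bounded intervals, Schauder estimates give it for $\nabla^2u$.
\end{proof}

\section{Existence of extremals}

Fix $r>2$ with $r(n-2)<2n$. For $\|u\|_2=1$, the inequalities of Jensen and Sobolev give
\begin{equation}\label{jensen}
\cS(u)\leq\frac{r}{r-2}\log\|u\|_r\leq C+C\log(1+\cE(u)).
\end{equation}
Thus $\mu(c)=\inf\{\cF_c(u):\|u\|_2=1\}$ is finite. Also, an upper bound for $\cF_c(u)$ yields bounds for $\cE(u)$ and $|\cS(u)|$, and a positive lower bound for $\|u\|_r$. By homogeneity,
\begin{equation}\label{homog}
\cF_c(v)\geq\mu(c)\|v\|_2^2-c\,\|v\|_2^2\log\|v\|_2,\qquad v\in H^1(X).
\end{equation}

Summing the Sobolev inequality over a covering by unit balls with bounded overlap, we obtain
\[
\|u\|_r^r\leq C\,\|u\|_{H^1}^2\,\sup_x\|u\|_{L^r({\bf B}(x,1))}^{r-2}.
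\]
Together with Rellich's theorem this gives the following fact.
\begin{itemize}
\item[(NV)] If $(u_j)$ is bounded in $H^1(X)$ and $\inf_j\|u_j\|_r>0$, then a subsequence of suitable translates $u_j\circ g_j$ has a nonzero weak limit.
\end{itemize}

\begin{lem}\label{lem-exist}
Let $\|u_j\|_2=1$ and $\cF_c(u_j)\to\mu(c)$. After translations and passage to a subsequence, $u_j$ converges in $L^2(X)$ to a minimizer $u$, and $\cS(u_j)\to\cS(u)$.
\end{lem}

\begin{proof}
By (NV) we may assume that $u_j\rightharpoonup u\neq0$ in $H^1(X)$, with convergence in $L^2_{\rm loc}$ and almost everywhere. Let $\theta$ be a $2$-Lipschitz function with values in $[0,\pi/2]$, equal to $0$ on ${\bf B}(o,R)$ and to $\pi/2$ outside ${\bf B}(o,R+1)$. A direct computation gives
\[
\cF_c(u_j\cos\theta)+\cF_c(u_j\sin\theta)\leq\cF_c(u_j)+C\int_{R\leq|x|\leq R+1}u_j^2\,dx .
\]
Apply \eqref{homog} to both terms on the left. Let $j\to\infty$ and then $R\to\infty$. With $a=\|u\|_2^2\in(0,1]$ we get
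\[
-a\log a-(1-a)\log(1-a)\leq0,
\]
so $a=1$. Thus $u_j\to u$ in $L^2(X)$, and by interpolation in $L^r(X)$.

The positive part of $t^2\log|t|$ is at most $C|t|^r$, and Fatou's lemma applies to the negative part. Hence $\limsup\cS(u_j)\leq\cS(u)$. Since also $\liminf\cE(u_j)\geq\cE(u)$, the lemma follows.
\end{proof}

\begin{lem}\label{lem-var}
Let $\|u\|_2=1$ and $\cF_c(u)=\mu(c)$. Then $u$ has constant sign, and $e^{\mu(c)/c}|u|$ is a positive solution of \eqref{EL} of Morse index one.
\end{lem}

\begin{proof}
The function $v=|u|$ is also a minimizer. The first variation of \eqref{homog} at $v$ gives $-\Delta v=(\mu(c)+c\log v)v$. By Lemma \ref{lem-decay}, $v$ is smooth and positive, and so $u=\pm v$.

Let $f$ be bounded, Lipschitz and positive. An integration by parts turns \eqref{homog} for $vf$ into
\[
\int_X|\nabla f|^2v^2\,dx\geq c\int_Xf^2\log f\;v^2\,dx-c\,\|vf\|_2^2\log\|vf\|_2 .
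\]
Take $f=1+t\varphi$ with $\int\varphi v^2\,dx=0$. The terms of order $t^2$ give \eqref{gap}.
\end{proof}

\section{A log-concave solution}

The construction of $U_c$ depends on the following lemma.

\begin{lem}\label{lem-BL}
Let $Q$ be a smooth $K$-invariant convex function on $X$ with $Q(x)\to\infty$ as $|x|\to\infty$. Let $f=e^{-v}$ be the positive ground state of $-\Delta+Q$. Then $v$ is $K$-invariant and convex, and $v(x)/|x|\to\infty$.
\end{lem}

\begin{proof}
The operator has compact resolvent and its lowest eigenvalue $\lambda$ is simple. So $v$ is smooth and $K$-invariant, and
\begin{equation}\label{ric}
\Delta v-|\nabla v|^2+Q=\lambda .
\end{equation}
By Lemma \ref{lem-decay}, $v$ grows superlinearly. Let $v_*$ be the convex envelope of $v$ on $\fa$. It is $W$-invariant, and it also grows superlinearly.

Fix $H\in\fa$ and a subgradient $\xi$ of $v_*$ at $H$. By superlinear growth and Carath\'eodory's theorem, there are finitely many points $H_i\in\fa$ and weights $t_i>0$ with
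\[
\sum t_i=1,\qquad \sum t_iH_i=H,\qquad \sum t_iv(H_i)=v_*(H).
\]
The affine function $v_*(H)+\langle\xi,\cdot-H\rangle$ lies below $v$ and touches it at each $H_i$. Hence
\begin{equation}\label{contact}
\nabla v(H_i)=\xi,\qquad\Hess_\fa v(H_i)\geq0,
\end{equation}
and the $H_i$ stay bounded when $H$ does.

Moreover $v_*(H+b)\leq\sum t_iv(H_i+b)$ for all $b\in\fa$, with equality at $b=0$. So the convex function $v_*$ is touched from above at every point by a function whose second derivatives are bounded, locally uniformly in the point. Therefore $v_*\in C^{1,1}_{\rm loc}(\fa)$ and $\nabla v_*(H)=\xi$. At points where $v_*$ is twice differentiable,
\begin{equation}\label{flat}
\Delta_\fa v_*(H)\leq\sum t_i\,\Delta_\fa v(H_i).
\end{equation}

Now let $H\in\fa_+$ and $\alpha\in\Sigma^+$. We claim that
\begin{equation}\label{curv}
\alpha(\xi)\coth\alpha(H)\leq\sum t_i\,\theta^v_\alpha(H_i).
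\end{equation}
By \eqref{sign} we have $\alpha(\xi)\geq0$ and $\alpha(\xi)\alpha(H_i)\geq0$. Together with \eqref{contact}, this shows that $\theta_\alpha^v(H_i)\geq0$ for every $i$, whether or not $H_i$ lies on the wall. This proves \eqref{curv} if $\alpha(\xi)=0$. If $\alpha(\xi)>0$, then no $H_i$ lies on the wall, so $\alpha(H_i)>0$ for every $i$. In that case \eqref{curv} follows from the convexity of $\coth$ on $(0,\infty)$.

We combine \eqref{radial}, \eqref{flat}, \eqref{curv} and the convexity of $Q$, and use \eqref{ric} at the points $H_i$. This gives
\[
\Delta v_*-|\nabla v_*|^2+Q\leq\lambda\qquad\text{almost everywhere on }\fa_+ .
\]
So $f_*=e^{-v_*}$ satisfies $-\Delta f_*+(Q-\lambda)f_*\leq0$ there.

Let $\eta$ be a radial cutoff function on $X$, equal to $1$ on ${\bf B}(o,R)$, with $|\nabla\eta|\leq1$. Multiply the last inequality by $\eta^2f_*J$ and integrate by parts over $\fa_+$. There is no boundary term, because $J$ vanishes on the walls. Using the equation for $f$ in the first equality, we get
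\[
\int_Xf^2\Big|\nabla\frac{\eta f_*}{f}\Big|^2dx=\int_X\big(|\nabla(\eta f_*)|^2+(Q-\lambda)\eta^2f_*^2\big)\,dx\leq\int_X|\nabla\eta|^2f_*^2\,dx .
\]
The right side tends to $0$ as $R\to\infty$, since $f_*$ is rapidly decreasing. Hence $f_*/f$ is constant and $v$ is convex.
\end{proof}

\begin{thm}\label{thm-U}
For each $c>0$, equation \eqref{EL} has a positive $K$-invariant solution $U=e^{-V}\in H^1(X)$ such that
\begin{enumerate}
\item $V$ is convex and $V(x)/|x|\to\infty$;
\item $V$, $\nabla V$ and $\Hess V$ grow at most polynomially in $|x|$;
\item $\Hess V$ is positive definite almost everywhere.
\end{enumerate}
\end{thm}

\begin{proof}
We define $L^2$-normalized functions $f_j=e^{-V_j}$ by induction. Let $V_0=|x|^2+\text{const}$. Let $f_{j+1}$ be the normalized positive ground state of $-\Delta+cV_j$, and let $\lambda_j$ be its eigenvalue. By Lemma \ref{lem-BL}, every $V_j$ is smooth, $K$-invariant, convex and superlinear.

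Using $f_j$ as a trial function, we get $\lambda_j\leq\cF_c(f_j)$. On the other hand $\log t\geq1-1/t$, so
\[
\lambda_j-\cF_c(f_{j+1})=c\int_Xf_{j+1}^2\log\frac{f_{j+1}}{f_j}\,dx\geq\frac c2\,\|f_{j+1}-f_j\|_2^2 .
\]
Thus $\cF_c(f_j)$ and $\lambda_j$ decrease to a common finite limit $\lambda$, and $\|f_{j+1}-f_j\|_2\to0$. By \eqref{jensen}, $\cE(f_j)$ and $|\cS(f_j)|$ are bounded.

Let $M_j=f_j(o)=\max f_j$. Then $\log M_j\geq\cS(f_j)\geq-C$. Since
\[
-\Delta f_{j+1}\leq(\lambda_0+c\log M_j)f_{j+1},
\]
(E1) gives $M_{j+1}\leq C(1+\log_+M_j)^{n/4}$. Hence $M_j$ is bounded. We have shown that $|V_j(o)|\leq C$ and $V_j\geq-C$.

Suppose that $V_j\leq A(1+|x|)^2$ for some $A\geq1$. Then $|\Delta f_{j+1}|\leq CA(1+|x|)^2f_{j+1}$. Applying (E2) at unit steps along the geodesic from $o$ to $x$, we obtain
\[
V_{j+1}(x)\leq C'\sqrt A\,(1+|x|)^2,
\]
with $C'$ independent of $j$ and $A$. Choose $A\geq C'^2$ so large that the hypothesis holds for $V_0$. It then holds for all $j$.

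The convex functions $V_j$ are thus locally uniformly bounded on $\fa$. Along a subsequence, $V_j$ and $V_{j+1}$ converge locally uniformly. The two limits agree, because $\|f_{j+1}-f_j\|_2\to0$. Call the limit $V_\infty$. Then $f=e^{-V_\infty}$ belongs to $H^1(X)$ and solves $-\Delta f=(\lambda+c\log f)f$. So $U=e^{\lambda/c}f$ solves \eqref{EL}, and $V=-\log U$ is convex. Lemma \ref{lem-decay} shows that $V$ is analytic and superlinear. This proves (1).

We have $V=O((1+|x|)^2)$, so $\nabla V$ grows polynomially by convexity. Equation \eqref{EL} says that
\begin{equation}\label{eqV}
\Delta V-|\nabla V|^2+cV=0 .
\end{equation}
Since $\Hess V\geq0$, its norm is at most its trace $\Delta V$. This proves (2).

Finally, $\nabla V:\fa\to\fa$ is onto, by superlinear growth. So none of the functions $\alpha(\nabla V)$ vanishes identically. By Sard's theorem, neither does $\det\Hess_\fa V$. These functions are analytic, so they are nonzero almost everywhere. Now (3) follows from the description of the Hessian in Section 2.1.
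\end{proof}

\section{Symmetry and uniqueness}

In this section we prove Theorem \ref{thm-main} and Corollary \ref{cor-profile}. Fix $c>0$, and let $U_c=U=e^{-V}$ be the solution given by Theorem \ref{thm-U}. For a positive solution $u\in H^1(X)$ of \eqref{EL} put
\[
L_u\varphi=\Delta\varphi+2\langle\nabla\log u,\nabla\varphi\rangle,\qquad
\cQ_u(\varphi)=\int_X\big(|\nabla\varphi|^2-c\varphi^2\big)u^2\,dx .
\]
If $u$ has Morse index one, then by truncation $\cQ_u(\varphi)\geq0$ for every smooth $\varphi$ with $\varphi,|\nabla\varphi|\in L^2(u^2dx)$ and $\int\varphi u^2\,dx=0$. The next lemma is the identity \eqref{key}.

\begin{lem}\label{lem-key}
Let $u\in H^1(X)$ be any positive solution of \eqref{EL}, and let $y=\log(u/U)$. Then
\[
\sum_{i=1}^n\cQ_u(Z_iV)=-2\int_X\Hess V(\nabla y,\nabla y)\,u^2\,dx .
\]
\end{lem}

\begin{proof}
Write $u=e^{-w}$, so that $y=V-w$. Both $V$ and $w$ solve \eqref{eqV}. Applying a Killing field $Z$ to that equation, we get
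\begin{equation}\label{null}
(L_U+c)ZV=0,\qquad (L_u+c)Zw=0 .
\end{equation}
Put $\varphi=ZV$. Since $L_u-L_U=2\langle\nabla y,\nabla\,\cdot\,\rangle$,
\[
(L_u+c)\varphi=2\langle\nabla y,\nabla\varphi\rangle .
\]

The functions $\varphi$ and $|\nabla\varphi|$ grow at most exponentially. By Lemma \ref{lem-decay}, the fields
\[
u^2\varphi\nabla\varphi,\qquad u^2(Zw)\nabla\varphi=-u(Zu)\nabla\varphi,\qquad u^2\varphi\nabla Zw=\varphi\,\big((Zu)\nabla u-u\nabla Zu\big)
\]
are rapidly decreasing. So we may integrate by parts. Using \eqref{null}, we obtain
\[
\cQ_u(\varphi)=-\int_X\varphi\,(L_u+c)\varphi\;u^2\,dx,\qquad \int_X(Zw)\,(L_u+c)\varphi\;u^2\,dx=0 .
\]
Adding these and using $\varphi-Zw=Zy$, we arrive at
\[
\cQ_u(ZV)=-2\int_X\langle Z,\nabla y\rangle\,\langle\nabla(ZV),\nabla y\rangle\,u^2\,dx .
\]
Now sum over $Z=Z_1,\dots,Z_n$, and apply Lemma \ref{lem-cas} with $f=V$ and $\xi=\nabla y$.
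\end{proof}

Let $v\not\equiv0$ be a continuous function with $v=O(e^{-N|x|})$, where $N$ is large in terms of $X$. Consider
\[
A_v(g)=\int_Xv(x)^2\,V(gx)\,dx,\qquad g\in G .
\]
By Theorem \ref{thm-U}, this function is $C^1$ and tends to $+\infty$ at infinity in $G$. So it attains its minimum. We say that $v$ is \emph{centred} if the minimum is attained at the identity. If $g$ is any minimum point, then $v\circ g^{-1}$ is centred. A centred function satisfies
\begin{equation}\label{centre}
\int_Xv^2\,Z_iV\,dx=0,\qquad i=1,\dots,n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (1) is contained in Theorem \ref{thm-U}.

We prove (2). Let $u$ be a positive solution of Morse index one. After a translation, we may assume that $u$ is centred. By \eqref{centre}, $\cQ_u(Z_iV)\geq0$ for every $i$. Lemma \ref{lem-key} then gives
\[
\int_X\Hess V(\nabla y,\nabla y)\,u^2\,dx\leq0 .
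\]
Since $\Hess V>0$ almost everywhere, $y$ is constant. Both $u$ and $U$ solve \eqref{EL}, so the constant is $0$.

We prove (3). A minimizer exists by Lemma \ref{lem-exist}. By Lemma \ref{lem-var} and part (2), every minimizer has the form $\pm e^{-\mu(c)/c}\,U\circ g$. Taking $L^2$ norms, we find $\mu(c)=c\log\|U\|_2$. Since $\cF_c$ is invariant under $G$, all the functions $\pm u_c\circ g$ are minimizers. In particular $U$ has Morse index one.

We prove (4). The functions $ZU=-U\,ZV$ lie in the kernel, by \eqref{null}. If $Z\in\fp$ and $ZV\equiv0$, then $V$ is constant on the geodesic $\exp(tZ)o$, which forces $Z=0$. So these functions form a space of dimension $n$.

Let $\zeta$ be an element of the kernel orthogonal to this space. Then $\Delta\zeta=c(V-1)\zeta$. By Lemma \ref{lem-decay}, Theorem \ref{thm-U} and interior estimates, $\zeta$, $\nabla\zeta$ and $\nabla^2\zeta$ are rapidly decreasing. The function $\eta=\zeta/U$ satisfies $(L_U+c)\eta=0$. Applying a Killing field $Z$ gives
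\[
(L_U+c)Z\eta=2\langle\nabla(ZV),\nabla\eta\rangle .
\]
Both $UZ\eta=Z\zeta+\zeta ZV$ and $U\nabla Z\eta$ are rapidly decreasing. So integration by parts and Lemma \ref{lem-cas} yield
\[
\sum_{i=1}^n\cQ_U(Z_i\eta)=-2\int_X\Hess V(\nabla\eta,\nabla\eta)\,U^2\,dx .
\]
By the orthogonality assumption,
\[
\int_X(Z_i\eta)\,U^2\,dx=2\int_X\eta\,(Z_iV)\,U^2\,dx=0 .
\]
Hence each $\cQ_U(Z_i\eta)$ is nonnegative. So $\eta$ is constant, and $(L_U+c)\eta=0$ gives $\eta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-profile}]
Put $s(c)=\cS(u_c)$. Adding the inequalities $\cF_c(u_c)\leq\cF_c(u_{c'})$ and $\cF_{c'}(u_{c'})\leq\cF_{c'}(u_c)$ shows that $s$ is nondecreasing. If $s(c)=s(c')$, then $u_c$ minimizes both functionals. Its two Euler-Lagrange equations give
\[
\mu(c)+c\log u_c=\mu(c')+c'\log u_c,
\]
so $c=c'$. Thus $s$ is strictly increasing.

The function $\mu$ is concave and finite, hence continuous. If $c_j\to c>0$, then $s(c_j)$ is bounded, so $(u_{c_j})$ is a minimizing sequence for $\cF_c$. All minimizers of $\cF_c$ have the same entropy. So $s(c_j)\to s(c)$ by Lemma \ref{lem-exist}.

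Let $u\in C_c^\infty(X)$ with $\|u\|_2=1$. From $\cF_c(u_c)\leq\cF_c(u)$ we get $s(c)\geq\cS(u)-\cE(u)/c$. As $\cS(u)$ can be arbitrarily large, $s(c)\to\infty$ when $c\to\infty$.

For $c\leq1$ the same inequality gives $\cE(u_c)\leq\cE(u)+c\,(s(1)-\cS(u))$. Hence $\cE(u_c)\to|\rho|^2$ as $c\to0$. Suppose that $s$ were bounded below. By \eqref{jensen} and (NV), a sequence of translates of the $u_c$ would have a weak limit $v\neq0$. The nonnegative form $\cE-|\rho|^2\|\cdot\|_2^2$ is weakly lower semicontinuous, so it would vanish at $v$. Then $|\rho|^2$ would be an eigenvalue, which is impossible. So $s$ maps onto $\R$.

Given $u$ as in the statement, choose $c$ with $s(c)=\cS(u)$ and apply Theorem \ref{thm-main}(3).
\end{proof}

\section{Poincar\'e-Sobolev inequality}

In this section we prove Theorem \ref{thm-PS}. Write $\kappa=p-2$ and $\lambda=-c/\kappa$, where $c_1\leq c\leq c_2$. We always assume $\kappa\leq1/n$, so that $p$ is subcritical.

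The constant $S_{p,\lambda}$ is attained. Indeed, by (NV) a minimizing sequence with $\|u_j\|_p=1$ may be assumed to have a weak limit $u\neq0$. Put $t=\|u\|_p^p$. The Brezis-Lieb lemma \cite{BrL} gives $t^{2/p}+(1-t)^{2/p}\leq1$, so $t=1$ and $u$ is an extremal.

By standard regularity theory and the strong maximum principle, every extremal is smooth, has constant sign and tends to $0$ at infinity. We call an extremal $v$ \emph{normalized} if it is positive and
\begin{equation}\label{power}
-\Delta v=c\,v\,\frac{v^\kappa-1}{\kappa}.
\end{equation}
Every extremal has exactly one normalized multiple. Multiplying \eqref{power} by $v$ and integrating, we get
\begin{equation}\label{nehari}
\|v\|_2^2\leq\|v\|_p^p,\qquad \|v\|_p^\kappa=\frac\kappa c\,S_{p,\lambda}.
\end{equation}
The comparison argument of Lemma \ref{lem-decay} shows that $v=O(e^{-N|x|})$ whenever $N^2<c/\kappa$.

Let $\kappa_j\to0$ and $c^{(j)}\to c>0$. Denote by $F_j(v)$ the right side of \eqref{power} for these parameters. Let $U=U_c=e^{-V}$, and understand the word ``centred'' with respect to this $V$. It makes sense for extremals as soon as $j$ is large.

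\begin{lem}\label{lem-conv}
Let $v_j$ be centred normalized extremals for the parameters $(\kappa_j,c^{(j)})$. Along a subsequence, $v_j\to U$ locally uniformly, and for each $N$ we have $v_j\leq C_Ne^{-N|x|}$ for all large $j$.
\end{lem}

\begin{proof}
Put $p_j=2+\kappa_j$, and use $u_c$ as a trial function in \eqref{PS}. By Jensen's inequality, $\log\|u_c\|_{p_j}\geq\kappa_j\cS(u_c)/p_j$. Hence \eqref{nehari} gives
\[
\log\|v_j\|_{p_j}\leq\frac{\cE(u_c)}{c^{(j)}}-\frac2{p_j}\cS(u_c)\ \longrightarrow\ \frac{\mu(c)}c=\log\|U\|_2 .
\]
By \eqref{nehari} again,
\begin{equation}\label{mass}
\limsup_j\|v_j\|_2\leq\|U\|_2 .
\end{equation}

Let $M_j=\max v_j$. At a maximum point, \eqref{power} shows that $M_j\geq1$. Moreover
\[
F_j(v_j)/v_j\leq c^{(j)}M_j^{\kappa_j}\log M_j\leq CM_j^{2/n}.
\]
So (E1) gives $M_j\leq CM_j^{1/2}$, and $M_j$ is bounded. Therefore $v_j$ is also bounded in $H^1(X)$.

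Choose $g_j\in G$ such that $w_j=v_j\circ g_j$ attains its maximum at $o$. We have $F_j(t)\to ct\log t$ uniformly on bounded intervals. So a subsequence of $w_j$ converges locally uniformly to a solution $w\in H^1(X)$ of \eqref{EL} with $w\geq0$ and $w(o)\geq1$. By Lemma \ref{lem-decay} we may multiply the equation by $w$ and integrate. This gives
\[
\cF_c(w/\|w\|_2)=c\log\|w\|_2 .
\]
By \eqref{LSI}, $\|w\|_2\geq\|U\|_2$, and \eqref{mass} gives the reverse inequality. Therefore $w$ is a translate of $U$, by Theorem \ref{thm-main}(3), and $w_j\to w$ in $L^2(X)$.

By (E1), $w_j(x)\to0$ as $|x|\to\infty$, uniformly in $j$. Given $N$, it follows that $F_j(w_j)/w_j\leq-N^2$ outside a fixed ball, for all large $j$. As in Lemma \ref{lem-decay}, we get $w_j\leq C_Ne^{-N|x|}$.

Consequently $A_{w_j}\to A_w$ locally uniformly on $G$, and the functions $A_{w_j}$ tend to infinity uniformly in $j$. Since $v_j$ is centred, $g_j$ is a minimum point of $A_{w_j}$. So a subsequence of $g_j$ converges to a minimum point $g$ of $A_w$. For every $h\in G$ we have $\|U\circ h\|_2=\|w\|_2$, and so
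\[
A_w(h)+\cS(w)=\int_Xw^2\log\frac{w}{U\circ h}\,dx\geq\frac12\|w-U\circ h\|_2^2 .
\]
The left side vanishes if $w=U\circ h$, and such an $h$ exists. Hence $w=U\circ g$, and $v_j=w_j\circ g_j^{-1}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-PS}]
Suppose that the conclusion fails along a sequence of parameters with $\kappa_j\to0$ and $c^{(j)}\to c\in[c_1,c_2]$.

Every normalized extremal has a centred translate. If $v$ is centred, then so is $v\circ k$ for every $k\in K$. So if there were only one centred normalized extremal, it would be $K$-invariant and the conclusion would hold. Hence, for all large $j$, there are two distinct centred normalized extremals $v_j$ and $\tilde v_j$. We apply Lemma \ref{lem-conv} to both sequences.

The function $\zeta_j=(v_j-\tilde v_j)/\|v_j-\tilde v_j\|_2$ satisfies
\[
-\Delta\zeta_j+q_j\zeta_j=0,\qquad q_j=-\int_0^1F_j'\big(sv_j+(1-s)\tilde v_j\big)\,ds .
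\]
Here
\[
F_j'(t)=c^{(j)}\Big(\frac{t^{\kappa_j}-1}{\kappa_j}+t^{\kappa_j}\Big)
\]
is increasing in $t$, and it tends to $c(\log t+1)$ locally uniformly on $(0,\infty)$. By Lemma \ref{lem-conv}, $q_j\geq-C$ and $q_j\to-c\log U-c$ locally uniformly. Also, for each $N$ there is a ball outside which $q_j\geq N$ for all large $j$.

The identity $\int(|\nabla\zeta_j|^2+q_j\zeta_j^2)\,dx=0$ now shows that $\zeta_j$ is bounded in $H^1(X)$. It also shows that the integral of $\zeta_j^2$ outside that ball is at most $C/N$. So a subsequence converges in $L^2(X)$ to a function $\zeta$ with
\[
\|\zeta\|_2=1,\qquad(-\Delta-c\log U-c)\zeta=0 .
\]

Subtracting the conditions \eqref{centre} for $v_j$ and $\tilde v_j$, we get
\[
\int_X\zeta_j\,(v_j+\tilde v_j)\,Z_iV\,dx=0 .
\]
By Lemma \ref{lem-conv}, $(v_j+\tilde v_j)Z_iV\to2U\,Z_iV=-2Z_iU$ in $L^2(X)$. Hence $\zeta$ is orthogonal to $Z_1U,\dots,Z_nU$. This contradicts Theorem \ref{thm-main}(4).
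\end{proof}

\end{document}
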